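\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A sign-average formula and Lerner's conjecture\\[3pt] on Wigner distributions over ellipsoids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}}
We factorize a multiple integral of a determinant against a product of signs.
We deduce that, in every dimension, Gaussians are the only maximizers of the integral of the Wigner
distribution over an arbitrary ellipsoid. This proves Lerner's conjectures on anisotropic ellipsoids,
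on paraboloids, and on integrals of products of Laguerre polynomials. We also find the best lower
constant in Newman's inequality and prove a new case of a positivity conjecture of Straub.

\section{Introduction}
Feldheim's inequality \cite{Feldheim} for the Laguerre polynomials,
\begin{align}
\sum_{k=0}^{n}(-1)^kL_k(x)\geqslant 0\qquad(x\geqslant 0), \label{eq:feldheim}
\end{align}
is a limiting case of an inequality that Askey and Gasper \cite{AG76} obtained from Clausen's formula.
It has a meaning in phase space. The {\it Wigner distribution} of $u\in L^2(\R^d)$ is $W_u=W(u,u)$, where
$$
W(u,v)(x,\xi)=\int_{\R^d}e^{-2\pi i z\cdot\xi}\,u(x+z/2)\,\overline{v(x-z/2)}\,dz .
$$
For $d=1$, \eqref{eq:feldheim} expresses Flandrin's theorem \cite{Flandrin} that, among functions of norm one,
a Gaussian maximizes the integral of $W_u$ over a disc. Lieb and Ostrover \cite{LO} extended the theorem to Euclidean
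balls in $\R^{2d}$. Since $W_u$ may be negative, its integral over a set can exceed $\|u\|^2$.
Delourme, Duyckaerts and Lerner \cite{DDL} showed that this happens even for some convex sets in the plane.

An ellipsoid in $\R^{2d}$ is in general not symplectically equivalent to a ball. By Williamson's theorem,
an affine symplectic map brings it to the form
\begin{align}
E_a=\Big\{(x,\xi)\colon \sum_{j=1}^d\frac{2\pi(x_j^2+\xi_j^2)}{a_j}<1\Big\},\qquad a=(a_1,\ldots,a_d)\in(0,\infty)^d. \label{eq:Ea}
\end{align}
The maximization problem for $E_a$ is governed by the integrals
\begin{align}
F_\alpha(a)=\int_{\substack{t_1,\ldots,t_d>0\\ t_1/a_1+\cdots+t_d/a_d<1}}\
\prod_{j=1}^d(-1)^{\alpha_j}L_{\alpha_j}(2t_j)e^{-t_j}\,dt,\qquad \alpha\in\mathbb{Z}_{\geqslant0}^d. \label{eq:F}
\end{align}
Lerner \cite[Sections 3.4 and 8.1]{Lerner}, who works with the complementary integrals $1-F_\alpha(a)$,
conjectured that $F_\alpha(a)\leqslant F_0(a)$ for all $a$ and $\alpha$. He also conjectured the weaker bound
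$\int_EW_u\leqslant\|u\|^2$ for all ellipsoids $E$, and the same bound for paraboloids.
The case $a_1=\cdots=a_d$ is the theorem of Lieb and Ostrover. As far as we know, even the weaker bound has remained open for general $a$.

Our method resembles the one behind the $q$-Clausen-Orr type formula of Guo, Guo and Zeng \cite[Theorem 1.1]{GGZ}.
The main step in its proof \cite[Lemma 2.1]{GGZ} is the factorization of a double sum
\begin{align}
\sum_{j\leqslant m<k}\omega_j\omega_k(q^j-q^k) \label{eq:ggz}
\end{align}
with a $q$-hypergeometric weight $\omega_k$. Pairs on the same side of the cut $m$ cancel by antisymmetry,
so that one index becomes free, and the sum is then identified by its zeros.
Observe that \eqref{eq:ggz} sums a $2\times2$ determinant over the configurations with an {\it odd} number
of points beyond the cut. A similar argument below treats any number of points.

For a list $\lambda=(\lambda_1,\ldots,\lambda_n)$ of positive numbers, put
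\begin{align}
M_\lambda(t)=\frac1{2\pi i}\oint e^{st}\prod_{j=1}^n\frac{\lambda_j-s}{\lambda_j+s}\,\frac{ds}{s}, \label{eq:M}
\end{align}
where the contour encloses all the poles. Equivalently,
\begin{align}
\int_0^\infty e^{-st}M_\lambda(t)\,dt=\frac1s\prod_{j=1}^n\frac{\lambda_j-s}{\lambda_j+s}\qquad(s>0). \label{eq:LM}
\end{align}
Write $\Omega_n=\{x\in\R^n\colon 0<x_1<\cdots<x_n\}$.

\begin{thm}\label{thm:sign}
Let $\lambda_1>\cdots>\lambda_n>0$ and $t\geqslant0$. Then
\begin{align}
\int_{\Omega_n}\det\big(e^{-\lambda_ix_j}\big)_{i,j=1}^n\prod_{j=1}^n\sgn(t-x_j)\,dx
=\frac{M_\lambda(t)}{\lambda_1\cdots\lambda_n}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}. \label{eq:sign}
\end{align}
\end{thm}

The limit $t\to\infty$ of \eqref{eq:sign} is classical: it combines de Bruijn's integral formula \cite{deBruijn}
with Schur's Pfaffian, and \eqref{eq:sign} can also be derived from these two results. The determinant is a deformation of the density of a
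Laguerre orthogonal ensemble, and the handling of signs below is familiar from that subject (see \cite[Chapter 6]{Forrester}).
Up to a shift of exponents, $M_\lambda(-\log x)$ is a M\"untz--Legendre polynomial \cite{BEZ}.
What matters here is that \eqref{eq:sign} exhibits $M_\lambda(t)$ as the mean value of a sign.

\begin{cor}\label{cor:bound}
Let $\lambda_1,\ldots,\lambda_n$ be positive numbers, not necessarily distinct. Then $|M_\lambda(t)|\leqslant1$ for all $t\geqslant0$.
\end{cor}

If all the $\lambda_j$ equal $1$, then $M_\lambda(t)=1-2e^{-t}\sum_{k<n}(-1)^kL_k(2t)$. So Corollary~\ref{cor:bound} is a multi-parameter
extension of \eqref{eq:feldheim}. It also gives the next statement, which Newman \cite{Newman} proved with $2/3$ in place of $2$.

\begin{cor}\label{cor:newman}
Let $\lambda_1,\ldots,\lambda_n$ be distinct positive numbers. There is a linear combination $p$ of $1,x^{\lambda_1},\ldots,x^{\lambda_n}$ with
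$\max_{[0,1]}|p|=1$ and $|p'(1)|=2(\lambda_1+\cdots+\lambda_n)$. No absolute constant larger than $2$ has this property.
\end{cor}

Our main application is Lerner's conjecture, in a strict and two-sided form.

\begin{thm}\label{thm:laguerre}
Let $a\in(0,\infty)^d$ and $\alpha\in\mathbb{Z}_{\geqslant0}^d$. Let $\lambda$ be the list in which each $a_j$ is repeated $\alpha_j$ times. Then
\begin{align}
F_\alpha(a)=\int_{\substack{t_1,\ldots,t_d>0\\ t_1/a_1+\cdots+t_d/a_d<1}}
M_\lambda\Big(1-\sum_{j=1}^d\frac{t_j}{a_j}\Big)\,e^{-t_1-\cdots-t_d}\,dt. \label{eq:conv}
\end{align}
Moreover, $|F_\alpha(a)|<F_0(a)$ whenever $\alpha\ne0$.
\end{thm}

\begin{thm}\label{thm:wigner}
Let $E\subset\R^{2d}$ be an ellipsoid, and let $\chi$ be an affine symplectic map with $\chi(E)=E_a$. Then, for all $u\in L^2(\R^d)$,
\begin{align}
\left|\int_EW_u\,dx\,d\xi\right|\leqslant F_0(a)\,\|u\|^2. \label{eq:wigner}
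\end{align}
Equality holds if and only if $u$ is a multiple of the Gaussian whose Wigner distribution is $X\mapsto2^de^{-2\pi|\chi(X)|^2}$.
\end{thm}

It is clear from \eqref{eq:F} that $F_0(a)\leqslant1-e^{-\min_j a_j}<1$. Paraboloids are covered by a limiting argument.

\begin{cor}\label{cor:quadric}
Let $P$ be a convex polynomial of degree at most $2$ on $\R^{2d}$. Then $\big|\int_{\{P<0\}}W_u\,dx\,d\xi\big|\leqslant\|u\|^2$ for every
Schwartz function $u$. That is, the Weyl quantization of the indicator function of $\{P<0\}$ has norm at most $1$.
\end{cor}

The formula of \cite{GGZ} itself applies to a second family of Laguerre integrals,
$$
I_\rho(k,m,n)=\int_0^\infty L_k(x)L_m(x)L_n(x)e^{-\rho x}\,dx .
$$
Askey and Gasper \cite{AG77} proved their positivity for $\rho=2$. Straub \cite[Conjecture 1]{Straub} conjectured that, for real $a$ and $b$,
all the Taylor coefficients of
\begin{align}
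\frac1{1-(x+y+z)+a(xy+yz+zx)+bxyz} \label{eq:straub}
\end{align}
are positive if and only if $a\leqslant1$, $b<6(1-a)$ and $b\leqslant2-3a+2(1-a)^{3/2}$. This would give $I_\rho>0$ for $\rho>1.596\ldots$; see also \cite{KZ}.
The conditions are necessary \cite{SZ}, and they are sufficient when $0\leqslant a\leqslant 1$ \cite{Straub}.
We do not settle this conjecture, but we prove the following.

\begin{thm}\label{thm:triple}
For each $\rho_1\in(3/2,2)$ there is an $n_0$ such that $I_\rho(k,m,n)>0$ whenever $\rho_1\leqslant\rho\leqslant2$ and $\max(k,m,n)\geqslant n_0$.
Moreover, there is a $\rho_0<2$ such that $I_\rho(k,m,n)>0$ for all $k,m,n$ and $\rho_0\leqslant\rho\leqslant2$, and
Straub's conjecture holds for all $a<0$ sufficiently close to $0$.
\end{thm}

The number $3/2$ cannot be lowered: by the diagonal asymptotics in \cite{BMPS}, $I_\rho(n,n,n)$ is negative infinitely often when $1<\rho<3/2$.

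Section~\ref{sec:lemmas} contains three lemmas, from which Theorem~\ref{thm:sign} and its corollaries are deduced in Section~\ref{sec:sign}.
Sections~\ref{sec:laguerre} and \ref{sec:wigner} treat Lerner's conjectures. Section~\ref{sec:triple}, which can be read separately,
treats Theorem~\ref{thm:triple}.

\section{Three lemmas}\label{sec:lemmas}
Let $f_1,\ldots,f_n$ be integrable on $(0,\infty)$, and set
$$
\Delta(x)=\det\big(f_i(x_j)\big)_{i,j=1}^n,\quad Z=\int_{\Omega_n}\Delta(x)\,dx,\quad
Y(t)=\int_{\Omega_n}\Delta(x)\prod_{j=1}^n\sgn(t-x_j)\,dx .
$$
Let $\Delta_i$ and $Z_i$ be defined like $\Delta$ and $Z$ from the $n-1$ functions other than $f_i$, with $\Delta_1=Z_1=1$ if $n=1$.
We write $x^{(j)}$ for the vector $x$ with its $j$-th entry deleted. Sorting by the position of $y$ among the entries of $x'$ shows that, for integrable $g$,
\begin{align}
\sum_{j=1}^n\int_{\Omega_n}g(x_j,x^{(j)})\,dx=\int_0^\infty\!\int_{\Omega_{n-1}}g(y,x')\,dx'\,dy. \label{eq:free}
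\end{align}

\begin{lem}\label{lem:linear}
For $t\geqslant0$ we have
$$
Y(t)=Z-2\sum_{i=1}^n(-1)^{n-i}Z_i\int_t^\infty f_i(y)\,dy .
$$
\end{lem}

\pf Let $x\in\Omega_n$ have no entry equal to $t$. The sum $\sum_j(-1)^{n-j}\mathbf 1_{\{x_j>t\}}$ is $1$ if an odd number of entries
exceed $t$, and $0$ otherwise. Hence
$$
\prod_{j=1}^n\sgn(t-x_j)=1-2\sum_{j=1}^n(-1)^{n-j}\mathbf 1_{\{x_j>t\}}.
$$
Multiply by $\Delta(x)$, and in the $j$-th term expand the determinant along its $j$-th column. This gives
$$
\Delta(x)\prod_{j=1}^n\sgn(t-x_j)=\Delta(x)-2\sum_{i=1}^n(-1)^{n-i}\sum_{j=1}^n\mathbf 1_{\{x_j>t\}}f_i(x_j)\Delta_i(x^{(j)}).
$$
Now integrate over $\Omega_n$ and use \eqref{eq:free}. \qed

\begin{lem}\label{lem:orth}
For every integrable function $f_{n+1}$ we have
\begin{align}
\int_0^\infty f_{n+1}(t)Y(t)\,dt=\int_{\Omega_{n+1}}\det\big(f_i(x_j)\big)_{i,j=1}^{n+1}\,dx. \label{eq:orth}
\end{align}
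In particular, $\int_0^\infty f_i(t)Y(t)\,dt=0$ for $1\leqslant i\leqslant n$.
\end{lem}

\pf Expanded along its last row, the determinant in \eqref{eq:orth} is
$$
\sum_{j=1}^{n+1}(-1)^{n+1-j}f_{n+1}(x_j)\Delta(x^{(j)}).
$$
On $\Omega_{n+1}$ we have $(-1)^{n+1-j}=\prod_{l\ne j}\sgn(x_j-x_l)$. So \eqref{eq:orth} follows from \eqref{eq:free} with $n+1$ in place of $n$.
If $f_{n+1}=f_i$, the determinant has two equal rows. \qed

The last lemma is classical.

\begin{lem}\label{lem:cheb}
If $\lambda_1,\ldots,\lambda_n$ are distinct real numbers, then $\det(e^{-\lambda_ix_j})$ is non-zero and of constant sign on $\Omega_n$.
\end{lem}

\pf A non-trivial real combination of the $n$ functions $e^{-\lambda_iy}$ has at most $n-1$ real zeros. This follows by induction:
divide by one exponential, differentiate, and apply Rolle's theorem. Hence the determinant has no zero on the connected set $\Omega_n$. \qed

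\section{Proof of Theorem \ref{thm:sign}}\label{sec:sign}
Take $f_i(y)=e^{-\lambda_iy}$, so that $Y(t)$ is the left-hand side of \eqref{eq:sign}. By Lemma~\ref{lem:linear}, $Y(t)-Z$ is a linear combination
of the $e^{-\lambda_it}$. Therefore
$$
\int_0^\infty e^{-st}Y(t)\,dt=\frac{R(s)}{s(\lambda_1+s)\cdots(\lambda_n+s)}\qquad(s>0),
$$
where $R$ is a polynomial of degree at most $n$ with $R(0)=Z\lambda_1\cdots\lambda_n$. By Lemma~\ref{lem:orth}, $R$ vanishes at
$\lambda_1,\ldots,\lambda_n$. Thus $R(s)=Z\prod_j(\lambda_j-s)$, and comparison with \eqref{eq:LM} gives $Y=ZM_\lambda$.

It remains to compute $Z=Z(\lambda_1,\ldots,\lambda_n)$. With $f_{n+1}(y)=e^{-\lambda_{n+1}y}$, the identity \eqref{eq:orth} now reads
$$
Z(\lambda_1,\ldots,\lambda_{n+1})=\frac{Z(\lambda_1,\ldots,\lambda_n)}{\lambda_{n+1}}\prod_{i=1}^n\frac{\lambda_i-\lambda_{n+1}}{\lambda_i+\lambda_{n+1}}.
$$
Since $Z(\lambda_1)=1/\lambda_1$, induction yields the constant in \eqref{eq:sign}. \qed

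\noindent{\it Proof of Corollary \ref{cor:bound}.}
The function $M_\lambda$ does not depend on the order of the $\lambda_j$. If they are distinct, Lemma~\ref{lem:cheb} gives
$|Y(t)|\leqslant\int_{\Omega_n}|\Delta|=|Z|$ and $Z\neq0$, so $|M_\lambda(t)|\leqslant1$. The general case follows because
\eqref{eq:M} is continuous in $\lambda$. \qed

\noindent{\it Proof of Corollary \ref{cor:newman}.}
As $s\to\infty$, the right-hand side of \eqref{eq:LM} is $(-1)^n\big(s^{-1}-2s^{-2}\sum_j\lambda_j+\cdots\big)$.
Hence $|M_\lambda(0)|=1$ and $|M_\lambda'(0)|=2\sum_j\lambda_j$, and we may take $p(x)=M_\lambda(-\log x)$.
For $n=1$, every admissible $p$ satisfies $|p'(1)|=\lambda_1|p(1)-p(0)|\leqslant2\lambda_1$. \qed

\section{Proof of Theorem \ref{thm:laguerre}}\label{sec:laguerre}
We use the standard formula
\begin{align}
\int_0^\infty e^{-px}L_k(x)\,dx=\frac{(p-1)^k}{p^{k+1}}\qquad(\operatorname{Re}p>0). \label{eq:LL}
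\end{align}
Put $\ell(t)=\sum_jt_j/a_j$ for $t\in(0,\infty)^d$. For $r\geqslant0$ define
\begin{align*}
\Phi(r)&=\int_{\ell(t)<r}\ \prod_{j=1}^d(-1)^{\alpha_j}L_{\alpha_j}(2t_j)e^{-t_j}\,dt,\\
\Psi(r)&=\int_{\ell(t)<r}M_\lambda(r-\ell(t))\,e^{-t_1-\cdots-t_d}\,dt .
\end{align*}
Both functions are bounded and continuous. For $s>0$, Fubini's theorem and \eqref{eq:LL} give
\begin{align*}
\int_0^\infty e^{-sr}\Phi(r)\,dr&=\frac1s\prod_{j=1}^d\int_0^\infty(-1)^{\alpha_j}L_{\alpha_j}(2y)e^{-(1+s/a_j)y}\,dy\\
&=\frac1s\prod_{j=1}^d\left(\frac{a_j-s}{a_j+s}\right)^{\alpha_j}\cdot\prod_{j=1}^d\frac{a_j}{a_j+s}.
\end{align*}
In the same way,
$$
\int_0^\infty e^{-sr}\Psi(r)\,dr=\int_0^\infty e^{-sy}M_\lambda(y)\,dy\cdot\prod_{j=1}^d\frac{a_j}{a_j+s}.
$$
The two transforms agree by \eqref{eq:LM}. Hence $\Phi=\Psi$, and $r=1$ gives \eqref{eq:conv}.

Let $\alpha\ne0$. Then \eqref{eq:LM} has a pole on the negative axis, so the entire function $M_\lambda$ is not constant.
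By Corollary~\ref{cor:bound}, $|M_\lambda|<1$ on $[0,1]$ except at finitely many points.
Now \eqref{eq:conv} shows that $|F_\alpha(a)|<F_0(a)$. \qed

\section{Proof of Theorem \ref{thm:wigner}}\label{sec:wigner}
The reduction to the integrals \eqref{eq:F} is the usual one (compare \cite{LO,Lerner}). It rests on two standard facts \cite[Chapters 1 and 4]{Folland}.
\begin{itemize}
\item For every affine symplectic map $\chi$ there is a unitary operator $U$ on $L^2(\R^d)$ such that $W_u=W_{Uu}\circ\chi$ for all $u$.
\item The Hermite functions $h_k$, scaled so that $h_0(x)=2^{1/4}e^{-\pi x^2}$, form an orthonormal basis of $L^2(\R)$.
In polar coordinates, $W(h_k,h_l)$ is a radial function times $e^{\pm i(k-l)\vartheta}$, and
$$
W_{h_k}(x,\xi)=2(-1)^kL_k(2t)e^{-t},\qquad t=2\pi(x^2+\xi^2).
$$
\end{itemize}
Since $\chi$ preserves volume, the first fact allows us to assume that $E=E_a$ and that $\chi$ is the identity.

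The Hermitian form $H(u,v)=\int_{E_a}W(u,v)$ is bounded, because $|W(u,v)|\leqslant2^d\|u\|\|v\|$.
Let $h_\alpha=h_{\alpha_1}\otimes\cdots\otimes h_{\alpha_d}$. The set $E_a$ is invariant under rotations of each plane $(x_j,\xi_j)$,
so $H(h_\alpha,h_\beta)=0$ for $\alpha\ne\beta$. As $dx_j\,d\xi_j=dt_j\,d\vartheta_j/(4\pi)$, we also have $H(h_\alpha,h_\alpha)=F_\alpha(a)$. Thus
$$
\int_{E_a}W_u\,dx\,d\xi=\sum_\alpha F_\alpha(a)\,|\langle u,h_\alpha\rangle|^2 .
$$
Theorem~\ref{thm:laguerre} gives \eqref{eq:wigner}, with equality exactly when $\langle u,h_\alpha\rangle=0$ for all $\alpha\ne0$. \qed

\noindent{\it Proof of Corollary \ref{cor:quadric}.}
For $\varepsilon>0$, the set $\{X\colon P(X)+\varepsilon|X|^2<0\}$ is an ellipsoid or is empty. These sets increase to $\{P<0\}$ as
$\varepsilon\downarrow0$. If $u$ is a Schwartz function, then $W_u$ is integrable, and the bound follows from \eqref{eq:wigner}
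by dominated convergence. \qed

\noindent{\it Remark.} An elliptic paraboloid contains arbitrarily large balls. Testing with Gaussians centred in these balls shows that
the norm in Corollary~\ref{cor:quadric} is then exactly $1$.

\section{Proof of Theorem \ref{thm:triple}}\label{sec:triple}
By symmetry we may assume that $m\leqslant k\leqslant n$. Put $S=k+m$ and write $(y)_i=y(y+1)\cdots(y+i-1)$.
In \cite[Theorem 1.1]{GGZ}, replace $(n,a,c,x)$ by $(m,q^{-j},q^{-S},-1)$ and let $q\to1$. The result is
\begin{align}
p_j^2=\sum_{i=0}^m\frac{(-m)_i(-k)_i(-j)_i(j-S)_i}{i!\,(-S)_i(-S)_{2i}}\,4^i,
\qquad\text{where}\quad p_j=\sum_{i=0}^m\frac{(-m)_i(-j)_i}{i!\,(-S)_i}\,2^i. \label{eq:clausen}
\end{align}
Define $c_j$ by $L_k(x)L_m(x)=\sum_{j\geqslant0}c_jL_j(2x)$. Then $c_j=0$ for $j>S$, and $x=0$ gives $\sum_jc_j=1$.
By orthogonality, \eqref{eq:LL} and the generating function
\begin{align}
\sum_{k\geqslant0}L_k(x)u^k=(1-u)^{-1}e^{-xu/(1-u)}, \label{eq:gf}
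\end{align}
we have
\begin{align}
c_j=[u^kv^m]\frac{\big(\frac{u+v}2-uv\big)^j}{\big(1-\frac{u+v}2\big)^{j+1}}
=2^{-S}\sum_{i=0}^m(-4)^i\binom ji\binom{S-2i}{m-i}\binom{S-i}{j}. \label{eq:cj}
\end{align}
So \eqref{eq:clausen} gives
$$
c_j=\psi_j^2,\qquad \psi_j=\left\{2^{-S}\binom Sm\binom Sj\right\}^{1/2}p_j .
$$
The non-negativity of $c_j$ is known \cite{AG77,Koornwinder}. We use the factorization to get a lower bound.

\begin{lem}\label{lem:tail}
Let $J\geqslant1$ be an integer and let $0<\tau<1$. Then
$$
(2n+1)^2(c_{J-1}+c_J)\geqslant\left(\frac{\tau^{n/2}}{n+1}-\tau^J\right)\sum_{j\geqslant J}c_j .
$$
\end{lem}

\pf We may assume that $J\leqslant S$. The Krawtchouk polynomials $p_j$ satisfy $(S-j)p_{j+1}+jp_{j-1}=(k-m)p_j$.
With $b_j=\sqrt{j(S+1-j)}$, this becomes
$$
b_{j+1}\psi_{j+1}+b_j\psi_{j-1}=(k-m)\psi_j\qquad(0\leqslant j\leqslant S).
$$
Following a device of Dombrowski \cite{Dombrowski}, put
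$$
D_j=b_j^2(\psi_j^2+\psi_{j-1}^2)-(k-m)b_j\psi_j\psi_{j-1},\qquad D_0=D_{S+1}=0.
$$
The recurrence gives $D_{j+1}-D_j=(b_{j+1}^2-b_j^2)c_j=(S-2j)c_j$. Hence
$$
D_J=\sum_{j<J}(S-2j)c_j=\sum_{j\geqslant J}(2j-S)c_j .
$$
In one of these two sums all the weights are at least $1$. Since $\sum_jc_j=1$, $b_J\leqslant(S+1)/2$ and $k-m\leqslant S\leqslant2n$, we obtain
\begin{align}
\sum_{j<J}c_j\cdot\sum_{j\geqslant J}c_j\leqslant D_J\leqslant(2n+1)^2(c_{J-1}+c_J). \label{eq:D}
\end{align}
Next let $\mu=(1+\tau)/2$ and $\nu=(1-\tau)/2$. By \eqref{eq:cj} and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_jc_j\tau^j&=[u^kv^m]\frac1{(1-\mu u)(1-\mu v)-\nu^2uv}=\sum_{i=0}^m\binom ki\binom mi\nu^{2i}\mu^{S-2i}\\
&\geqslant\mu^{k-m}\sum_{i=0}^m\left\{\binom mi\nu^i\mu^{m-i}\right\}^2\geqslant\frac{\mu^n}{n+1}\geqslant\frac{\tau^{n/2}}{n+1}.
\end{align*}
The left-hand side is at most $\sum_{j<J}c_j+\tau^J$. Together with \eqref{eq:D}, this proves the lemma. \qed

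Write $\rho=2-\eta$, where $0\leqslant\eta\leqslant\eta_1:=2-\rho_1<1/2$. All estimates below are uniform on this compact range of $\eta$. We have
$$
I_\rho(k,m,n)=\sum_jc_jw_j,\qquad w_j=\int_0^\infty L_j(2x)L_n(x)e^{-\rho x}\,dx .
$$
By \eqref{eq:LL} and \eqref{eq:gf},
$$
G(z):=\sum_{j\geqslant0}w_jz^j=\frac{\phi(z)^n}{\rho+\eta z},\qquad\text{where}\quad\phi(z)=\frac{1-\eta+(1+\eta)z}{\rho+\eta z}.
$$
Put $A=\rho(1-\eta)$, $B=2+2\eta(1-\eta)$, $C=\eta(1+\eta)$ and
$$
\theta(z)=\frac{z\phi'(z)}{\phi(z)}=\frac{2z}{A+Bz+Cz^2}.
$$
Then $\phi(1)=1$, $\theta(1)=1/2$, and $\theta\leqslant1$ on $(0,\infty)$. Since $A-C=2-4\eta\geqslant2-4\eta_1>0$, we can fix $r\in(1,2)$
such that $\theta'>0$ on $[1,r]$ for every $\eta$. For $s\in(1,r]$ we establish two estimates.

\begin{itemize}
\item Comparing coefficients in $(A+Bz+Cz^2)G'=(2n-\eta(1-\eta)-Cz)G$ gives
$$
A(j+1)w_{j+1}=\big(2n-\eta(1-\eta)-Bj\big)w_j-Cjw_{j-1},
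$$
with $w_{-1}=0<w_0$. Suppose that $w_j>0$ and $w_{j-1}\leqslant sw_j$. Then the right-hand side is at least $(2n-(B+Cs)(j+1))w_j$,
and this is at least $A(j+1)w_j/s$ when $j+1\leqslant n\theta(s)$. By induction,
\begin{align}
w_j\geqslant w_{j-1}/s>0\qquad(1\leqslant j\leqslant n\theta(s)). \label{eq:ratio}
\end{align}

\item The inequality $\theta'(s)>0$ says that
$$
\frac{1-\eta^2}{(1-\eta+(1+\eta)s)^2}>\frac{\rho\eta}{(\rho+\eta s)^2}.
$$
Since $|y+y'e^{i\vartheta}|^2=(y+y')^2-2yy'(1-\cos\vartheta)$ for real $y,y'$, it follows that $|\phi(z)|\leqslant\phi(s)$ on $|z|=s$.
Also $|\rho+\eta z|\geqslant1/2$ for $|z|\leqslant s$. Cauchy's estimate now gives
\begin{align}
|w_j|\leqslant2\gamma_s^n\,s^{n\theta(s)-j},\qquad\text{where}\quad\gamma_s=\max_\eta\phi(s)s^{-\theta(s)}. \label{eq:cauchy}
\end{align}
Here $\gamma_s<1$, because $\log\phi(s)=\int_1^s\theta(y)\,dy/y<\theta(s)\log s$.
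\end{itemize}

Fix $s\in(1,r)$ with $s^2\gamma_r<1$, and put $J=\lfloor n\theta(s)\rfloor+1$. The differences $\theta(s)-1/2$ and $\theta(r)-\theta(s)$
have positive lower bounds. Using also \eqref{eq:cauchy}, we see that for all large $n$,
$$
2\leqslant J\leqslant n\theta(r),\qquad \frac{s^{-n/2}}{n+1}-s^{-J}\geqslant s^{-n},\qquad\sum_{j\geqslant J}|w_j|\leqslant\frac14 .
$$
As $G(1)=1/2$ and $J\leqslant n+1$, one of $w_0,\ldots,w_{J-1}$ is at least $1/(4n+4)$. Applying \eqref{eq:ratio} with $s$ up to the index $J-1$,
and with $r$ for the last step, we get
$$
\min(w_{J-1},w_J)\geqslant\frac{s^{-n}}{8(n+1)}.
$$
The terms $c_jw_j$ with $j\leqslant n\theta(r)$ are non-negative. In the remaining terms $j>J$ and $|w_j|\leqslant2\gamma_r^n$.
Lemma~\ref{lem:tail} with $\tau=1/s$ therefore gives
$$
I_\rho(k,m,n)\geqslant c_0w_0+\left(\frac{s^{-2n}}{8(n+1)(2n+1)^2}-2\gamma_r^n\right)\sum_{j\geqslant J}c_j .
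$$
The bracket is positive for large $n$, and $c_0w_0>0$. This proves the first assertion.

For $\rho=2$ we have $w_j=2^{-n-1}\binom nj$, so $I_2(k,m,n)\geqslant c_0w_0>0$ for all $k,m,n$. The finitely many integrals with
$\max(k,m,n)<n_0$ stay positive for $\rho$ near $2$. This gives $\rho_0$.

Finally, let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $x,y,z$. By \eqref{eq:gf},
$$
\sum_{k,m,n\geqslant0}I_\rho(k,m,n)x^ky^mz^n=\frac1{\rho-(\rho-1)e_1+(\rho-2)e_2+(3-\rho)e_3}.
$$
After the variables are multiplied by $\rho/(\rho-1)$, this is $1/\rho$ times \eqref{eq:straub} with $a=1-(\rho-1)^{-2}$ and $b=2-3a+2(1-a)^{3/2}$.
Lowering $b$ preserves positivity, since
$$
\frac1{Q-\varepsilon e_3}=\sum_{j\geqslant0}\frac{(\varepsilon e_3)^j}{Q^{j+1}}.
$$
Hence Straub's conditions are sufficient for $1-(\rho_0-1)^{-2}\leqslant a<0$, and they are necessary by \cite{SZ}. \qed

\end{document}
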